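\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{The topological entropy of a random substitution is computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a variational formula for the topological entropy of the subshift of an arbitrary random substitution, assuming neither primitivity nor any form of compatibility. It follows that the entropy is computable, which answers a question of Rust and Spindeler, and we obtain a necessary and sufficient condition for it to be positive. We also show that the normalised logarithm of the complexity function approaches the entropy at least as fast as a negative power of an iterated logarithm. The number of logarithms is optimal up to one, and no fixed number suffices for all primitive random substitutions.
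\end{abstract}

\maketitle

\section{Introduction}

A random substitution replaces each letter of a word, independently, by one of finitely many words. The resulting subshifts include those of deterministic substitutions and, up to conjugacy, all transitive shifts of finite type \cite{grs}. Rust and Spindeler \cite[Sec.~5]{rs} showed that the topological entropy is positive if some letter of positive frequency admits a splitting pair. They conjectured a converse in the primitive case, and asked whether the entropy of a primitive random substitution can be calculated effectively \cite[Sec.~6]{rs}.

Mitchell \cite{mi} proved the conjecture. The question has been answered when the lengths of inflation words are rigid. Gohlke \cite{go} gave converging upper and lower bounds for primitive (semi-)compatible substitutions. Mitchell \cite{mi} identified the entropy with the growth rate of inflation words for primitive substitutions of constant length. Gohlke and Mitchell \cite{gm} extended this to the geometric hull of a primitive, geometrically compatible substitution. In each of these settings all realisations expand by one common factor. Here we treat every random substitution, so that different letters, and different realisations of one letter, may grow exponentially, polynomially or not at all.

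In Section~\ref{sec:rs} we fix notation and attach to each letter the growth rate of its shortest inflation words. The number of distinct rates greater than $1$ is denoted by $r$; it is at most the size of the alphabet. Section~\ref{sec:lower} introduces two families of lower bounds for the entropy $h$. One extends Gohlke's bounds to eigenvectors of arbitrary, possibly degenerate, substitution matrices. The other accounts for words that cease to grow. Section~\ref{sec:count} contains the counting arguments.

The main results are in Section~\ref{sec:entropy}. We show that $h$ is the supremum of the two families of bounds, and that the number $p(n)$ of legal words of length $n$ satisfies
\[
0\le \frac{\log p(n)}{n}-h\le \frac{C}{(\log^{(r+1)}n)^{1/12}},
\]
where $\log^{(j)}$ is the $j$-fold iterated logarithm. We deduce that $h$ is computable, and we characterise positive entropy without assuming primitivity.

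In the compatible case the bounds of \cite{go} converge geometrically in the level, so one might expect a much smaller error. In Section~\ref{sec:examples} we show that it can be as large as $c/\log^{(r)}n$, and that arbitrarily many logarithms occur for primitive substitutions. We do not close the remaining gap of one logarithm.

\section{Random substitutions}\label{sec:rs}

Let $\mc A$ be an alphabet of $d\ge2$ letters. A \emph{random substitution} $\vt$ assigns to each $a\in\mc A$ a non-empty finite set $\vt(a)\subset\mc A^+$, whose elements we call the \emph{rules} of $a$. It acts on words by concatenation of sets. Let $L\ge2$ bound the lengths of the rules. A \emph{marginal} is a deterministic substitution $\theta$ with $\theta(a)\in\vt(a)$ for all $a$. A word is \emph{legal} if it is a subword of a word in $\vt^t(a)$ for some $a$ and $t\ge0$. The subshift $X_\vt$ consists of the bi-infinite sequences whose subwords are all legal, and we assume that it is non-empty. If $p(n)$ is the number of legal words of length $n$, then
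\[
h:=h_{\rm top}(X_\vt)=\lim_{n\to\infty}\frac{\log p(n)}n=\inf_{n\ge1}\frac{\log p(n)}n .
\]
Legal words that do not occur in $X_\vt$ do not affect the limit: by compactness, for each $m$, all subwords of length $m$ far enough from the ends of a legal word occur in $X_\vt$.

Throughout, $C$ and $c$ are positive constants that depend only on $\vt$ and may change from line to line.

Each $w\in\vt^t(a)$ has a \emph{derivation tree}, not necessarily unique, with the root at \emph{height} $t$ and all leaves at height $0$. The \emph{yield} of a node $\nu$ is the subword of $w$ below it, and the \emph{length} $|\nu|$ is the length of the yield. A \emph{cell} is a triple $(a,t,n)$ for which
\[
W(a,t,n):=\vt^t(a)\cap\mc A^n
\]
is non-empty. The letter, height and length of a node form a cell. For $\sigma\ge0$, we call the cell and the node \emph{$\sigma$-good} if $\#W(a,t,n)>e^{\sigma n}$. Put
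\[
x^\sigma_t(a):=\max_n\bigl(\log\#W(a,t,n)-\sigma n\bigr).
\]
Concatenation of words of prescribed lengths is injective, so
\begin{equation}\label{eq:super}
x^\sigma_{t+D}(a)\ge\sum_{b\in\mc A}|u|_b\,x^\sigma_t(b)\qquad\text{for all }u\in\vt^D(a).
\end{equation}

We call $\vt$ \emph{reduced} if $a\in\vt(a)$ whenever $a\in\vt^k(a)$ for some $k\ge1$. The power $\vt^{d!}$ is always reduced. Its legal words are legal for $\vt$, and
\begin{equation}\label{eq:power}
\text{every $\vt$-legal word is a concatenation of at most $L^{d!}$ words legal for $\vt^{d!}$.}
\end{equation}
The two substitutions therefore have the same entropy. \emph{From now on, $\vt$ is reduced unless stated otherwise.}

\begin{lemma}\label{lem:stable}
For $z\in\mc A^+$, the set $\vt^t(z)\cap\mc A^n$ is the same for all $t\ge2dn$. In particular, at most $Cne^{\sigma n}$ words of length $n$ are yields of nodes that are not $\sigma$-good.
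\end{lemma}
\begin{proof}
In a derivation with $t\ge2dn$ steps that ends at length $n$, there are $2d$ consecutive steps in which the length does not increase. During these steps each letter follows a walk in the graph with edges $a\to b$ for $b\in\vt(a)\cap\mc A$. The walk repeats a vertex, and this vertex carries a loop since $\vt$ is reduced. Its endpoints are thus joined by walks of every length at least $2d-2$. Hence we can replace $t$ by $t\pm1$. For the last claim, note that there are at most $d(2dn+1)$ distinct sets $W(a,t,n)$.
\end{proof}

Let $\mu_t(a)$ be the least length of a word in $\vt^t(a)$. Asymptotics of the following kind are due to Bondarenko \cite{bo}, building on Zijm \cite{zi}. We include a proof by Blackwell's method of discounting \cite{bl}.

\begin{lemma}\label{lem:min}
There are a marginal $\theta$ and functions $\varphi_a(t)=t^{i_a}\lambda_a^t$, with $\lambda_a\ge1$ and integers $0\le i_a<d$, such that
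\[
c\,\varphi_a(t)\le\mu_t(a)\le|\theta^t(a)|\le C\varphi_a(t)\qquad(t\ge1).
\]
\end{lemma}
\begin{proof}
For each marginal $\eta$, the length $|\eta^t(a)|$ is within constant factors of some $t^i\lambda^t$ with $\lambda\ge1$ and $0\le i<d$; see \cite{ss,cmn}. Let $\lambda_a$ be the least such $\lambda$ over all $\eta$. For $0<\beta<1$, let $F_\beta$ be the least solution in $[0,\infty]^{\mc A}$ of
\[
F_\beta(a)=1+\beta\min_{u\in\vt(a)}\sum_b|u|_bF_\beta(b).
\]
Then $F_\beta(a)\le\sum_t\beta^t|\eta^t(a)|$ for every $\eta$, with equality for all $a$ if $\eta$ attains the minima. So $F_\beta(a)$ is finite exactly when $\beta\lambda_a<1$.

Fix one of the values $\lambda$, and let $B=\{a:\lambda_a\le\lambda\}$. Choose $\eta=\eta_\lambda$ attaining the minima along a sequence $\beta\uparrow1/\lambda$; it maps $B$ into $B^+$. For $a\in B$, write the principal part at $1/\lambda$ of the rational function $\sum_t\beta^t|\eta^t(a)|$ as $\sum_tP_a(t)\lambda^t\beta^t$, with $P_a$ a polynomial. If $\lambda_a<\lambda$, then $P_a=0$. If $\lambda_a=\lambda$, then $P_a$ has positive leading coefficient, and $|\eta^t(a)|$ is of order $t^{i_a}\lambda^t$ with $i_a:=\deg P_a$.

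For $a\in B$ and $u\in\vt(a)\cap B^+$, we have $1+\beta\sum_b|u|_bF_\beta(b)-F_\beta(a)\ge0$ along the sequence. The principal part of the corresponding rational function therefore vanishes or has positive leading term, which gives
\[
P_a(t+1)\lambda^{t+1}\le\sum_b|u|_bP_b(t)\lambda^t\qquad\text{for large }t.
\]
By downward induction on $\lambda$, the shortest words of letters outside $B$ grow at a rate greater than $\lambda$. Induction on $t$ now gives $\mu_t(a)\ge cP_a(t)\lambda^t$ for $a\in B$ and large $t$.

Finally, put $\theta(a)=\eta_{\lambda_a}(a)$. If $\lambda_a=\lambda$, then $\theta^j(a)$ has at most $|\eta_\lambda^j(a)|$ letters of rate $\lambda$, and all its other letters have smaller rate. Upward induction on $\lambda$ and summation over $j\le t$ give $|\theta^t(a)|\le C\varphi_a(t)$.
\end{proof}

We fix $\theta$, and call $\varphi_a$ the \emph{type} and $\lambda_a=\lim_t\mu_t(a)^{1/t}$ the \emph{rate} of $a$. Let $\Lambda$ consist of the rates together with $1$, and let $r=\#\Lambda-1$. Passing to a power of $\vt$ does not change $r$.

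A \emph{scale} is a function $\varphi(t)=t^i\lambda^t$ with $\lambda\in\Lambda$ and $0\le i\le d$. Scales are totally ordered by growth. Let $\mc A_\varphi$ be the set of letters of type at most $\varphi$. The marginal $\theta$ preserves $\mc A_\varphi$, and every rule of $a$ contains a letter of type at least $\varphi_a$. The ratio $\varphi(t+D)/\varphi(t)$ is non-increasing in $t$. For $b\in\mc A_\varphi$ and $1\le k\le t$,
\begin{equation}\label{eq:delay}
|\theta^t(b)|\le C\mu_k(b)\,\frac{\varphi(t)}{\varphi(k)} .
\end{equation}
If $i\ge1$ and $\varphi_b\ne\varphi$, then $b\in\mc A_{\varphi/t}$, so \eqref{eq:delay} holds with an extra factor $k/t$ on the right.

\section{Lower bounds}\label{sec:lower}

Choose a probability vector on each set $\vt^D(a)$, allowing zero entries. The associated \emph{substitution matrix} $M$ has as entry $M_{ba}$ the expected value of $|u|_b$ for $u\in\vt^D(a)$.

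\begin{definition}
An \emph{expanding eigenvector} is a non-zero vector $\omega\ge0$ with $M\omega=\rho\,\omega$ for some $\rho>1$ and some such matrix $M$, for some $D\ge1$. Put
\[
h_{\rm ev}:=\sup\frac{\sum_a\omega_a\log\#W(a,k,n_a)}{\sum_a\omega_an_a},
\]
taken over all expanding eigenvectors $\omega$, all $k\ge0$ and all choices of cells $(a,k,n_a)$.
\end{definition}

For compatible substitutions these quotients include the lower bounds of \cite{go}.

\begin{definition}
Let $U_a$ be the set of $u\in\mc A^+$ for which there are $D\ge1$ and $z\in\mc A^+$ such that $za$ is a prefix of a word in $\vt^D(a)$ and $u\in\vt^{2d|u|}(z)$. Define $V_a$ in the same way, with $az$ a suffix. The elements of these sets are the \emph{spine words}. Put
\[
h_{\rm sp}:=\sup\Bigl\{\tfrac1n\log\#(U\cap\mc A^n):n\ge1,\ U\in\{U_a,V_a\},\ a\in\mc A\Bigr\}.
\]
\end{definition}

Empty sets are ignored, and an empty supremum is $0$. We write
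\[
s:=\max\{h_{\rm ev},h_{\rm sp}\},\qquad x_t:=x^s_t .
\]
Thus $\langle\omega,x_k\rangle\le0$ for every expanding eigenvector $\omega$ and every $k$.

\begin{prop}\label{prop:lower}
We have $s\le h$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:stable}, a word $u\in U_a$ lies in $\vt^k(z)$ for all large $k$. Nesting the derivations of $za\cdots$ from $a$ shows that every concatenation of words of $U_a$ is legal. Hence $\#(U_a\cap\mc A^n)^j\le p(jn)$ for all $j$. The same holds for $V_a$, so $h_{\rm sp}\le h$.

For an expanding eigenvector $\omega$, averaging \eqref{eq:super} gives
\begin{equation}\label{eq:mono}
\langle\omega,x^\sigma_{k+D}\rangle\ge\rho\,\langle\omega,x^\sigma_k\rangle .
\end{equation}
If $\sigma>h$, then $x_t^\sigma$ is bounded above uniformly in $t$. So \eqref{eq:mono} forces $\langle\omega,x^\sigma_k\rangle\le0$, and $h_{\rm ev}\le\sigma$.
\end{proof}

We shall often use two immediate facts. First, $x_t(b)\ge-s|\theta^t(b)|$. Second, if $(b,t,n)$ is $(s+\eps)$-good, then $x_t(b)\ge\eps n$.

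\begin{lemma}\label{lem:pump}
Let $\varphi=t^i\lambda^t$ be a scale and $\varnothing\ne S\subseteq\mc A$. For $a\in S$, let $u_a\in\vt^D(a)$ be a word over $S\cup\mc A_\varphi$. Suppose that the matrix $(|u_a|_b)_{b,a\in S}$ has spectral radius $\rho>\lambda^D$. Then $\min_{a\in S}x_k(a)\le C'\varphi(k)$ for all $k\ge1$, where $C'$ depends only on $\vt$ and $D$.
\end{lemma}
\begin{proof}
Let $w$ be a probability vector on $S$ that is a right eigenvector for $\rho$. Put $z_b=\sum_aw_a|u_a|_b$ for $b\notin S$, and $z_b=0$ for $b\in S$. With $M_\theta$ the matrix of $\theta$, the series
\[
\omega=w+\sum_{j\ge1}\rho^{-j}M_\theta^{(j-1)D}z
\]
converges, since $z$ is supported on $\mc A_\varphi$. Map $a$ to $u_a$ with probability $w_a/\omega_a$, and to $\theta^D(a)$ otherwise. The resulting matrix sends $\omega$ to $\rho\,\omega$. Therefore
\[
0\ge\langle\omega,x_k\rangle\ge\min_{a\in S}x_k(a)-s\sum_{j\ge1}\rho^{-j}\sum_bz_b|\theta^{k+(j-1)D}(b)| .
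\]
The double sum is at most $C'\varphi(k)$, because $\varphi(k+jD)\le\varphi(k)(1+jD)^i\lambda^{jD}$. For given $D$ there are only finitely many choices of the data.
\end{proof}

For a scale $\varphi=t^i\lambda^t$, let $\vt_\varphi$ be the random substitution on $\mc A_\varphi$ that keeps only the rules over $\mc A_\varphi$. Let $G_\varphi$ be the graph with an edge $a\to b$ whenever $b$ occurs in a word of $\vt_\varphi(a)$. A strongly connected component of $G_\varphi$ is \emph{fast} if it contains a letter $a$ with $|u|_a>\lambda^D$ for some $D$ and $u\in\vt_\varphi^D(a)$. Otherwise it is \emph{slow}.

\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item[(a)] If $b$ lies in a fast component of $G_\varphi$, then $x_t(b)\le C\varphi(t)$ for all $t\ge1$.
\item[(b)] In a derivation tree of $\vt_\varphi$, at most $C\lambda^D$ nodes at depth $D$ are joined to the root by a path inside a single slow component. At most $C(D+1)^d\lambda^D$ are joined to it by a path that meets only slow components.
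\end{enumerate}
\end{lemma}
\begin{proof}
(a) For the letter $a$ in the definition, apply Lemma~\ref{lem:pump} with $S=\{a\}$. For another letter $b$ of the component, a path of length $j<d$ from $a$ to $b$ and \eqref{eq:super} give $x_{t+j}(a)\ge x_t(b)-C\varphi(t)$.

(b) Let $a,b$ lie in one slow component and $u\in\vt_\varphi^D(a)$. Following a path of length $j<d$ from $b$ to $a$ gives a word in $\vt_\varphi^{D+j}(a)$ with at least $|u|_b$ copies of $a$. Hence $|u|_b\le\lambda^{D+d}$. For the second claim, sum over the depths at which a path enters its at most $d$ components.
\end{proof}

\section{Counting words}\label{sec:count}

From now on, $\eps>0$ is sufficiently small in terms of $\vt$, and $E:=\exp(\eps^{-3})$. Nodes of a tree are \emph{consecutive} if their yields are disjoint and adjacent. The first lemma adapts the classical pumping decomposition for context-free grammars.

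\begin{lemma}\label{lem:run}
Let $\nu_1,\dots,\nu_N$ be consecutive nodes, each $\nu_j$ of height at least $2d|\nu_j|$. The concatenation of their yields splits into at most $C$ pieces, each of which is a spine word or the yield of a single $\nu_j$.
\end{lemma}
\begin{proof}
Suppose that a node $\nu$ and a proper descendant $\nu'$ carry the same letter $a$, and that the part $u$ of the yield of $\nu$ to the left of $\nu'$ is made up of yields of nodes $\nu_j$ below $\nu$. By Lemma~\ref{lem:stable}, the subtrees of these $\nu_j$ can be made taller by any common amount without changing their yields. Reading off $z$ at the depth of $\nu'$, we see that $u$ is empty or lies in $U_a$. The same applies on the right, with $V_a$.

Delete everything below the $\nu_j$, and call a node \emph{full} if all leaves below it are among the $\nu_j$. A full node whose subtree has at most $l$ different letters at internal nodes splits into at most $C_l$ pieces, where $C_0=1$ and $C_l=2+LC_{l-1}$. Indeed, pass from it to a lowest internal node with the same letter. This leaves two spine words and at most $L$ full nodes in whose subtrees that letter no longer occurs internally.

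For $N\ge2$, consider the lowest common ancestor of $\nu_1$ and $\nu_N$. Its children between the two outermost relevant ones are full. On the path from the last relevant child to $\nu_N$, alternately jump to the last occurrence of the current letter and take one step. After at most $d$ rounds we reach $\nu_N$, and each round leaves on its left one spine word and at most $L$ full nodes. The path to $\nu_1$ is treated symmetrically.
\end{proof}

\begin{lemma}\label{lem:code}
Let $\sigma\ge s$, $m\ge1$ and $Y\subseteq\mc A^n$. Suppose that every $w\in Y$ is the concatenation of the yields of consecutive nodes of height at least $mE$ in some derivation tree, and that those among them which are $\sigma$-good and of length at least $m$ have total length at most $\eps^3n$. Then
\[
\log\#Y\le(\sigma+\eps/2)n+mE .
\]
\end{lemma}
\begin{proof}
We may assume that $n\ge\eps^{-2}$. Put $J=\lceil\eps^{-2}\rceil$ and $m_j=mJ^j$, so that $m_J\le m\sqrt E$. Given $w$, choose $j<J$ such that its nodes with length in $[m_j,m_{j+1})$ have total length at most $n/J$. Then at most $2n/(Jm_j)$ of its nodes have length at least $m_j$. Apply Lemma~\ref{lem:run} to the runs of shorter nodes between them.

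This splits $w$ into at most $C(1+n/(Jm_j))\le C\eps^2n$ pieces. Each is a spine word, or the yield of a node that is not $\sigma$-good, or else exceptional. An exceptional piece is a single node of length less than $m_j$, a node with length in $[m_j,m_{j+1})$, or a longer $\sigma$-good node. So the exceptional pieces have total length at most $C(m_J+\eps^2n)$.

By Lemma~\ref{lem:stable} and $h_{\rm sp}\le\sigma$, there are at most $Cle^{\sigma l}$ non-exceptional pieces of length $l$. The choice of the cut points and of the kinds of the pieces, together with the factors $Cl$, contributes at most $\exp(C\eps^2\log(1/\eps)\,n)$. Hence $\log\#Y\le\sigma n+C\eps^2\log(1/\eps)\,n+Cm_J$.
\end{proof}

The \emph{$(\sigma,m)$-core} of a tree is the set of nodes which, together with all their ancestors, are $\sigma$-good and of length at least $m$.

\begin{coro}\label{cor:core}
Let $\sigma\ge s$, and let $(a,t,n)$ be $(\sigma+\eps)$-good with $t\ge k\ge mE$ and $n\ge2mE/\eps$. Then some word in $W(a,t,n)$ has a derivation tree in which the nodes of the $(\sigma,m)$-core at height $k$ have total length greater than $\eps^3n$.
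\end{coro}
\begin{proof}
Otherwise, cut each tree at its core nodes of height $k$ and its maximal non-core nodes of height at least $k$. Lemma~\ref{lem:code} then gives $\log\#W(a,t,n)\le(\sigma+\eps)n$.
\end{proof}

\begin{lemma}\label{lem:apriori}
Let $\sigma\ge s$, $\lambda\in\Lambda$, $K\ge1$ and $B\subseteq\mc A$. Suppose that the children of every $\sigma$-good node with letter in $B$ and height greater than $K$ have letters in $B$ of rate at most $\lambda$. Then every $(\sigma+\eps)$-good cell with letter in $B$ and height $t\ge K$ has length at most $C\eps^{-1}L^Kt^C\lambda^t$.
\end{lemma}
\begin{proof}
Put $y_t=\max\{0,x_t^\sigma\}$ and $\varphi=t^d\lambda^t$. The set $W(a,t+1,n)$ is a union of at most $Cn^L$ products, one for each rule and each choice of lengths, and $n\le L^{t+1}$. So if $a\in B$, $t\ge K$ and $y_{t+1}(a)>0$, there is a rule $u\in\vt_\varphi(a)$ over $B$ with
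\[
y_{t+1}(a)\le\sum_b|u|_b\,y_t(b)+Ct .
\]
Iterate this inequality. Stop where $y$ vanishes, at letters of fast components, where $y_t\le C\varphi(t)$, and at height $K$, where $y_K\le CL^K$. By Lemma~\ref{lem:comp}(b), at most $C(j+1)^d\lambda^j$ nodes occur at depth $j$. Summation gives $y_t(a)\le CL^Kt^C\lambda^t$. A $(\sigma+\eps)$-good cell has length at most $y_t(a)/\eps$.
\end{proof}

\section{Topological entropy}\label{sec:entropy}

We show that cells which beat the bound $s$ by a fixed margin cannot be arbitrarily long. The rates are removed one at a time, starting with the largest, and each removal costs one exponential.

\begin{prop}\label{prop:phase}
Let $\lambda\in\Lambda$, $s+\eps\le\sigma\le s+1$ and $K_*\ge1$. Suppose that all children of $\sigma$-good nodes of height greater than $K_*$ have rate at most $\lambda$. Put $K_0=\lceil\max\{L^{K_*},\exp(\eps^{-12})\}\rceil$. Then there are $\sigma'\in[\sigma,\sigma+C\eps]$ and $K'\in[K_0,K_0^C]$ with the following properties.
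\begin{enumerate}
\item[(a)] If $\lambda>1$, all children of $\sigma'$-good nodes of height greater than $K'$ have rate less than $\lambda$.
\item[(b)] If $\lambda=1$, all $\sigma'$-good cells have length less than $K'$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:apriori} with $B=\mc A$,
\begin{equation}\label{eq:apriori}
\text{every $(\sigma+\eps)$-good cell of height $t\ge K_0$ has length at most $t^C\lambda^t$.}
\end{equation}
Write $\mc A_i=\mc A_{t^i\lambda^t}$ for $0\le i\le d$. If $\lambda>1$, let $\lambda_-$ be the next smaller element of $\Lambda$, put $\varphi_-=t^d\lambda_-^t$, and let $\mc A_{-1}=\mc A_{\varphi_-}$ be the set of letters of rate less than $\lambda$.

\medskip\noindent\emph{Step 1: a stable stage.}
Let $\kappa$ be a small constant and $q$ a large integer, both depending only on $\vt$. The constants in Steps 1--6 do not depend on $q$. For $0\le j\le d(d+1)+1$, put
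\[
\sigma_j=\sigma+(3j+1)\eps,\qquad K_j=K_0^{\,q^j},\qquad\kappa_j=\kappa(2^d\lambda)^j .
\]
For $\psi=t^i\lambda^t\ne1$, call a letter \emph{$\psi$-small at stage $j$} if all its $\sigma_j$-good cells of height $t\ge K_j$ have length at most $\kappa_j\psi(t)$. For $\psi=1$, require instead that they have length less than $\sqrt{K_j}$. Smallness persists when $i$ or $j$ increases. The \emph{index} of a letter is the least $i\le d$ for which it is $t^i\lambda^t$-small, or $d+1$ if there is none. The sum of the indices is at most $d(d+1)$ and does not increase with $j$. We may therefore fix $j$ such that all indices agree at stages $j$ and $j+1$. Write $K=K_j$.

Let $a$ have index at most $i+1$, where $0\le i\le d$, or $i=-1$ and $\lambda>1$. We claim the following.
\begin{enumerate}
\item[($\alpha$)] The children of a $\sigma_j$-good node with letter $a$ and height at least $K$ have letters in $\mc A_i$.
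\item[($\beta$)] If a rule of $a$ is a word over $\mc A_i$, then all its letters have index at most $i+1$.
\end{enumerate}
For $i=d$, ($\alpha$) is the hypothesis and ($\beta$) is trivial. Otherwise put $\psi=t^{i+1}\lambda^t$. A node of height $t$ with a child outside $\mc A_i$ has length at least $c\psi(t)$, so ($\alpha$) holds if $\kappa$ is small. For ($\beta$), suppose that a letter of the rule has a $\sigma_{j+1}$-good cell of height $t\ge K_{j+1}$ and length greater than $\kappa_{j+1}\psi(t)$. Expanding the other letters by $\theta^t$ adds length at most $C\psi(t)/t$. We obtain a $\sigma_j$-good cell of $a$ of height $t+1$ and length greater than $\kappa_j\psi(t+1)$, which is impossible. So the letters of the rule are $\psi$-small at stage $j+1$, and hence at stage $j$.

It suffices to prove that all indices are $0$. Then (a) follows from ($\alpha$), with $\sigma'=\sigma_j$ and $K'=K$. For (b), $\sigma_j$-good cells of height at least $K$ have length less than $\sqrt K$, and lower ones have length less than $K^C$ by Lemma~\ref{lem:apriori}.

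\medskip\noindent\emph{Step 2: inner and outer nodes.}
Suppose that $i+1$ is the least positive index that occurs, and put $\varphi=t^i\lambda^t$. Letters of index $i+1$ have good cells, so they lie in $\mc A_\varphi$ by ($\alpha$). Choose a component $\mc C$ of $G_\varphi$ that contains such a letter and from which no other such component can be reached. Let $H$ be the set of letters of $\mc C$ of index $i+1$. By ($\beta$), every letter reachable from $\mc C$ lies in $H$ or has index $0$.

Put $m=\lceil\sqrt K\rceil$ and $k=K^2$, so that $k\ge2mE/\eps$. If $\lambda=1$, letters of index $0$ have no $\sigma_j$-good cells of height at least $K$ and length at least $m$. If $\lambda>1$, then ($\alpha$) and ($\beta$) allow us to apply Lemma~\ref{lem:apriori} to the letters of index $0$, with rate $\lambda_-$. Their $(\sigma_j+\eps)$-good cells of height $t\ge k$ thus have length at most $\lambda_*^t$, where $\lambda_*=\sqrt{\lambda\lambda_-}<\lambda$.

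Consider the $(\tau,m)$-core, for some $\tau\ge\sigma_j+\eps$, of a tree whose root has its letter in $H$. We only look at heights at least $k$. A core node is \emph{inner} if it and all its ancestors have letters in $H$. A child of an inner node that is not inner is \emph{outer}. Outer nodes have disjoint yields, and their letters lie in $\mc A_\varphi$. Let $N_l$ be the number of inner nodes at height $l$. An outer node in the core has index $0$. So the core nodes at height $k$ that are not inner have total length at most
\begin{equation}\label{eq:leak}
L\sum_{l\ge k}N_{l+1}\lambda_*^{\,l}\quad\text{if }\lambda>1,\qquad\text{and}\qquad0\quad\text{if }\lambda=1 .
\end{equation}
For an inner node $\nu$ and a lower height $l\ge k$, let $u(\nu,l)$ be the word read at height $l$ below $\nu$ after the subtree of each outer node has been replaced by the one given by $\theta$. It is a word over $\mc A_\varphi$, and $|\theta^l(u(\nu,l))|\le C|\nu|$ by Lemma~\ref{lem:min}.

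\medskip\noindent\emph{Step 3: lengths of good cells.}
Let $(a,t,n)$ be $(\sigma_j+2\eps)$-good, with $a\in H$ and $t\ge k$. If $\mc C$ is fast, then $n\le C\varphi(t)/\eps$ by Lemma~\ref{lem:comp}(a). If $\mc C$ is slow and $n\ge k$, take the tree of Corollary~\ref{cor:core} for $\tau=\sigma_j+\eps$. Then $N_l\le C\lambda^{t-l}$ by Lemma~\ref{lem:comp}(b), so \eqref{eq:apriori} and \eqref{eq:leak} give $\eps^3n\le Ck^C\lambda^t$. Hence $n\le K^C\lambda^t$ whenever $\mc C$ is slow.

If $\varphi=1$, or if $i\ge1$ and $\mc C$ is slow, these bounds make the letters of $H$ $\varphi$-small at stage $j+1$ once $q$ is large. This is a contradiction. Two cases remain:
\[
\text{(I) } i\ge1\text{ and $\mc C$ is fast};\qquad\text{(II) } i=0\text{ and }\lambda>1 .
\]
In both we have $n\le Z\varphi(t)$, where $Z=C/\eps$ in case (I) and $Z=K^C$ in case (II).

\medskip\noindent\emph{Step 4: large nodes occur at every height.}
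Each $b\in H$ has a $\sigma_{j+1}$-good cell of some height $t_b\ge K^q$ and length greater than $\kappa\varphi(t_b)$. Let $(a,t,n)$ be one of these cells with $t=\min_bt_b$. Fix the tree given by Corollary~\ref{cor:core} for $\tau=\sigma_j+2\eps$. We claim that
\begin{equation}\label{eq:count}
N_l\le\frac{C_1n}{\eps\,\varphi(l)}\qquad(k\le l\le t)
\end{equation}
for a constant $C_1$. If $\mc C$ is slow, this follows from Lemma~\ref{lem:comp}(b). If $\mc C$ is fast, put $D=t-l$ and $u=u(\text{root},l)$, and let $b\in H$. We use the word $u$ at the height $t_b\ge l$. By Lemma~\ref{lem:comp}(a), \eqref{eq:super} and \eqref{eq:delay},
\[
C\varphi(t_b+D)\ge x_{t_b+D}(a)\ge|u|_b\,\eps\kappa\varphi(t_b)-Cn\,\frac{\varphi(t_b)}{\varphi(l)} .
\]
Since $\varphi(t_b+D)/\varphi(t_b)\le\varphi(t)/\varphi(l)\le Cn/\varphi(l)$, we get $|u|_b\le Cn/(\eps\varphi(l))$. Summing over $b\in H$ proves \eqref{eq:count}.

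By \eqref{eq:count}, the quantity \eqref{eq:leak} is at most $\eps^3n/2$. The inner nodes at height $k$, and hence those at any height $l\in[k,t]$, therefore have total length at least $\eps^3n/2$. Call an inner node at height $l$ \emph{large} if its length is at least $\kappa'\varphi(l)$, where $\kappa'=\eps^4/(4C_1)$. By \eqref{eq:count}, the other inner nodes at that height have total length at most $\eps^3n/4$. With Step 3, we conclude that
\begin{equation}\label{eq:large}
\text{there are at least }\ \frac{\eps^3n}{4Z\varphi(l)}\ \text{ large nodes at each height }l\in[k,t].
\end{equation}
Inner nodes that are not large are so short that their letters have type less than $\varphi$.

\medskip\noindent\emph{Step 5: case \textup{(I)} is impossible.}
Put $\delta=\eps^{10}$, $R=\lceil\eps^{-11}\rceil$ and $S_l=\{b:x_l(b)\ge\eps\kappa'\varphi(l)\}$. The letter of a large node at height $l$ lies in $S_l$. The heights $kR^e$, for $0\le e\le2^d\lceil1/\delta\rceil$, are at most $kK\le t$. Divide them into $\lceil1/\delta\rceil$ blocks of $2^d+1$ successive heights, with adjacent blocks sharing an endpoint. The outer nodes have total length at most $n$, so some block contains heights $k_1<k_2$ such that $S_{k_1}=S_{k_2}$ and the outer nodes with height in $[k_1,k_2)$ have total length at most $\delta n$. Put
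\[
D=k_2-k_1,\qquad\Gamma=\varphi(k_2)/\varphi(k_1)\ge R\lambda^D .
\]

We now use the part of the tree between these heights a second time, $D$ levels higher. Let $u$ be the concatenation of the words $u(\nu,k_1)$ over all inner nodes $\nu$ at height $k_2$. By \eqref{eq:super}, Lemma~\ref{lem:comp}(a) and \eqref{eq:count},
\[
\sum_b|u|_b\,x_{k_2}(b)\le CN_{k_2}\varphi(k_2+D)\le\frac{Cn\lambda^D}{\eps}\le\frac{Cn\Gamma}{\eps R},
\]
where the middle inequality uses $D<k_2$. The letters of $u$ are of three kinds.
\begin{itemize}
\item Each large node contributes at least $\eps\kappa'\varphi(k_2)$ to the sum, because $S_{k_1}=S_{k_2}$. By \eqref{eq:large}, together they contribute at least $c\eps^9n\Gamma$.
\item The other inner nodes have type less than $\varphi$. By the stronger form of \eqref{eq:delay}, they contribute at least $-Cn\Gamma/R$.
\item The letters that come from outer nodes contribute at least $-C\delta n\Gamma$, by \eqref{eq:delay}.
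\end{itemize}
Hence $c\eps^9\le C\eps^{10}$, which is false for small $\eps$.

\medskip\noindent\emph{Step 6: case \textup{(II)} is impossible.}
Put $D_1=\lceil C_2\log K\rceil$ and $D=D_1+2^d$, with a constant $C_2$ chosen below. The interval $[k,t]$ contains at least $K^{q-1}$ disjoint windows $[l-D,l)$. In one of them, the outer nodes have total length at most $nK^{1-q}$. By \eqref{eq:large}, there is a large node $\nu$ at height $l$ whose outer descendants in this window have total length at most $K^{C-q}\lambda^l$. For large $q$, this is less than $|\nu|/2$. It is also less than the length, at least $c\lambda^{l-D}$, of any node in the window whose letter has rate at least $\lambda$. Consequently:
\begin{itemize}
\item every descendant of $\nu$ at depth at most $D$ whose letter has rate at least $\lambda$ is inner;
\item the inner descendants of $\nu$ at depth $D_1$ have total length at least $|\nu|/2$, so by Step 3 there are at least $K^{-C}\lambda^{D_1}$ of them.
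\end{itemize}

Suppose that the subtree of $\nu$, down to depth $D_1$, has only letters of rate less than $\lambda$. It is then a tree of $\vt_{\varphi_-}$. No letter of $H$ lies in a fast component of $G_{\varphi_-}$, since Lemma~\ref{lem:comp}(a) would give it index $0$. Lemma~\ref{lem:comp}(b) now yields
\[
K^{-C}\lambda^{D_1}\le C(D_1+1)^d\lambda_-^{D_1},
\]
where $C$ does not depend on $C_2$. This is false if $C_2$ is large.

So a letter of rate at least $\lambda$ occurs below $\nu$ at depth at most $D_1$, and therefore at every depth from $D_1$ to $D$. At two of these depths, $e<e'$, the set $S$ of such letters is the same. For each $b\in S$, choose a node with letter $b$ at depth $e$, and let $u_b$ be the word below it at depth $e'$. This is a word over $S\cup\mc A_{-1}$.

The matrix $(|u_b|_{b'})_{b',b\in S}$ has spectral radius at least $\lambda^{e'-e}$. Otherwise, iterating $b\mapsto u_b$ on $S$ and $\theta^{e'-e}$ on $\mc A_{-1}$ would give a letter of $S$ inflation words that grow at a rate less than $\lambda$. Since $e'-e\le2^d$, Lemma~\ref{lem:pump} gives
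\[
\min_{b\in S}x_{l-e}(b)\le C\varphi_-(l-e).
\]
But each $b\in S$ is the letter of an inner node at height $l-e$, so $x_{l-e}(b)\ge c\eps\lambda^{l-e}$. As $l-e\ge k$, these two bounds are incompatible. Hence all indices are $0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\vt$ be any random substitution with non-empty subshift. Then
\[
h_{\rm top}(X_\vt)=\max\{h_{\rm ev},h_{\rm sp}\},
\]
where the right-hand side is formed with $\vt$ if it is reduced, and with $\vt^{d!}$ otherwise. Moreover, if the letters have $r$ distinct rates greater than $1$, then for all large $n$,
\[
0\le\frac{\log p(n)}n-h_{\rm top}(X_\vt)\le\frac{C}{(\log^{(r+1)}n)^{1/12}} .
\]
\end{theorem}
\begin{proof}
Assume first that $\vt$ is reduced. The hypothesis of Proposition~\ref{prop:phase} holds trivially for $\lambda=\max\Lambda$, $\sigma=s+\eps$ and $K_*=1$. Apply the proposition to the $r+1$ elements of $\Lambda$ in decreasing order. We obtain $\sigma\le s+C\eps$ and an integer $m$, with
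\[
E\le m\le\exp^{(r+1)}(C\eps^{-12}),
\]
such that all $\sigma$-good cells have length less than $m$.

Put $k=\lceil mE\rceil$, and consider a legal word of length $n$ inside a derivation tree. The nodes of height $k$ whose yields it contains, if there are any, are consecutive, and Lemma~\ref{lem:code} applies to this part of the word. The rest is a concatenation of at most $Ck$ yields, because it contains at most $2L$ maximal nodes of each height up to $k$. By Lemma~\ref{lem:stable}, there are at most $Cl\,d^me^{\sigma l}$ yields of length $l$. Summing over the lengths of all these parts gives
\begin{equation}\label{eq:final}
\log p(n)\le(s+C\eps)n+Ck\bigl(m+\log(n+1)\bigr).
\end{equation}
By \eqref{eq:power}, the same estimate, with other constants, holds if $\vt$ is not reduced.

Letting $n\to\infty$ and then $\eps\to0$ gives $h\le s$, so $h=s$ by Proposition~\ref{prop:lower}. The last term of \eqref{eq:final} is at most $\eps n$ once $n\ge\exp^{(r+1)}(C\eps^{-12})$. Taking $\eps=(C/\log^{(r+1)}n)^{1/12}$ gives the stated bound.
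\end{proof}

\begin{coro}\label{cor:comp}
There is an algorithm which, given a random substitution $\vt$ with non-empty subshift and a rational $\delta>0$, returns a rational number within $\delta$ of $h_{\rm top}(X_\vt)$.
\end{coro}
\begin{proof}
Replace $\vt$ by $\vt^{d!}$. The legal words of length at most $n$ form the smallest set that contains $\mc A$ and is closed under taking subwords of length at most $n$ of images. So $p(n)$ is computable, and the upper bounds $\frac1n\log p(n)$ converge to $h$.

The spine words can be enumerated, and hence so can the rationals below $h_{\rm sp}$. Next, fix $D$, cells $(a,k,n_a)$, rationals $q_a\le\log\#W(a,k,n_a)$ and a rational $\sigma$. The existence of probability vectors for $\vt^D$ and of an expanding eigenvector $\omega$ with $\sum_a\omega_a(q_a-\sigma n_a)>0$ is a first-order statement about the real field. It is decidable by Tarski's theorem \cite{ta}. So the rationals below $h_{\rm ev}$ can be enumerated too. Run these processes until an upper and a lower bound differ by less than $\delta$. By Theorem~\ref{thm:main}, this happens eventually.
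\end{proof}

Theorem~\ref{thm:main} also gives an exact counterpart of the splitting pair criterion of \cite{rs}, and a gap below exponential complexity.

\begin{coro}
A reduced random substitution has positive entropy if and only if at least one of the following holds.
\begin{enumerate}
\item[(a)] For some letter $a$ in the support of an expanding eigenvector and some $k$, the set $\vt^k(a)$ contains two different words of the same length.
\item[(b)] One of the sets $U_a$, $V_a$ contains two different words of the same length.
\end{enumerate}
If neither holds, then $p(n)\le\exp\bigl(Cn/(\log^{(r+1)}n)^{1/12}\bigr)$ for large $n$. \qed
\end{coro}

\section{Examples and open questions}\label{sec:examples}

Mitchell \cite{mi} found random substitutions whose complexity has intermediate growth. The next examples show that the iterated logarithm in Theorem~\ref{thm:main} is a real feature. In both of them, every legal word occurs in the subshift.

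\begin{theorem}\label{thm:slow}
Let $r\ge1$. There is a random substitution $\vt_1$ on $r+2$ letters, with $r$ distinct rates and zero entropy, and there is a primitive random substitution $\vt_2$, each of which satisfies
\[
\frac{\log p(n)}n-h\ge\frac{c}{\log^{(r)}n}\qquad\text{for infinitely many }n .
\]
\end{theorem}
\begin{proof}
Put $g=r+1$. A symbol with several \emph{colours} stands for that many letters with the same rules, and each occurrence of it in a rule may take any colour. Define
\[
\vt_1\colon\quad a\mapsto\{a^jb_j:2\le j\le g\},\qquad b_j\mapsto b_j^{\,j}\quad(2\le j\le g),
\]
where $a$ has two colours. The rates are $2,\dots,g$. To obtain $\vt_2$, give $a$ sixteen colours and $b_g$ three, add a letter $e$, and give every symbol $y$, including $e$, the further rule $y\mapsto e^Nay$, with $N$ large. Every letter occurs in some realisation of $\vt_2^2(y)$ for each $y$, so $\vt_2$ is primitive. All rules have length at least $2$. Hence both substitutions are reduced and have no spine words.

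We first show that, for both substitutions and all large $T$, there is a cell $(a,T,n_0)$ with
\begin{equation}\label{eq:seed}
n_0\le CTg^T\qquad\text{and}\qquad\log\#W(a,T,n_0)-hn_0\ge cg^T .
\end{equation}

\smallskip\noindent\emph{The substitution $\vt_1$.}
An expanding eigenvector $\omega$ of $\vt_1^D$ vanishes on $a$. Otherwise, let $j$ be the largest index for which the rule $a^jb_j$ is used with positive weight. Counting the letters $a$ gives $\rho\le j^D$, while counting the letters $b_j$ gives $\rho\,\omega_{b_j}>j^D\omega_{b_j}$, a contradiction. So $h=0$ by Theorem~\ref{thm:main}. Using the rule $a^gb_g$ for $T$ steps gives $2^{g^T}$ words of length $g^T+Tg^{T-1}$, which proves \eqref{eq:seed}.

\smallskip\noindent\emph{The substitution $\vt_2$.}
For $\sigma\ge\log2$ and $t\ge1$, let $Z_t(y)=\sum_{w\in\vt_2^t(y)}\exp(-\sigma|w|)$. Let $Z_0(y)$ be $\exp(-\sigma)$ times the number of colours of $y$. Up to colours, the rules form a prefix code, and each rule determines its symbol. With $J_t=Z_t(e)^NZ_t(a)$, we therefore have $Z_{t+1}(e)=J_tZ_t(e)$ and
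\[
Z_{t+1}(b_j)=Z_t(b_j)^j+J_tZ_t(b_j),\qquad Z_{t+1}(a)=\sum_{j=2}^gZ_t(a)^jZ_t(b_j)+J_tZ_t(a).
\]
If $N$ is large, induction gives $J_t\le1/4$ and $Z_t(e)\le2^{-(N/2)^t}$, as well as $Z_t(y)\le\exp(C(g+1)^t)$ for the other symbols, with $C$ independent of $N$. In particular, the inequality $Z_t(b_j)\le3/4$ persists once it holds. It holds at $t=0$ for $j<g$.

Suppose that $Z_t(b_g)\le3/4$ for some $t$. We claim that $h\le\sigma$. An expanding eigenvector $\omega$ with $\omega_e=0$ uses none of the new rules, so it is supported on the $b_j$, as above. If $\omega_e>0$, the term of $e$ eventually dominates the upper bound $\sum_y\omega_y\log Z_t(y)$ for $\langle\omega,x_t^\sigma\rangle$. In either case $\langle\omega,x_t^\sigma\rangle\le0$ for all large $t$, and hence for all $t$ by \eqref{eq:mono}. The claim follows from Theorem~\ref{thm:main}.

Taking $t=0$ gives $h\le\log4$, and the colourings of $b_g^{\,g^t}$ give $h\ge\log3$. At $\sigma=h$ we must have $Z_t(b_g)\ge3/4$ for all $t$, since otherwise the claim would apply to a slightly smaller $\sigma$. Also $Z_0(a)\ge4$, so the recursion gives $Z_T(a)\ge2^{g^T}$. At $\sigma=\log2$, the recursions give $Z_T(b_j)\le\exp(Cg^T)$ and then $Z_T(a)\le\exp(CTg^T)$. For a suitable $C'$, words longer than $C'Tg^T$ therefore contribute at most $1$ to $Z_T(a)$ at $\sigma=h$. One of the remaining lengths satisfies \eqref{eq:seed}.

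\smallskip\noindent\emph{Delaying the loss.}
Let $\delta>0$ be a small constant, and put
\[
t_1=T,\qquad t_l=t_{l-1}+\lfloor\delta(1+1/g)^{t_{l-1}}\rfloor\quad(2\le l\le r).
\]
Build a tree with root $a$ at height $t_r$ as follows. Between heights $t_l$ and $t_{l-1}$, apply the rule $a^jb_j$ with $j=g+1-l$ to every $a$. Expand each $b_j$ so created by $b_j\mapsto b_j^{\,j}$. Fill every $a$ at height $T$ with an arbitrary word from the cell in \eqref{eq:seed}.

Let $F_l$ be the number of letters $a$ at height $T$ below one $a$ at height $t_l$. For $j=g+1-l$ we have $F_{l-1}g^T\ge(j+1)^{t_{l-1}}$. The letters $b_j$ created in one step between heights $t_l$ and $t_{l-1}$ thus have yields of total length at most
\[
F_r\,j^{t_{l-1}}/F_{l-1}\le F_rg^T(1+1/g)^{-t_{l-1}} .
\]
All the letters created above height $T$, other than $a$, therefore account for length at most $r\delta F_rg^T$. For small $\delta$, we obtain a length $n$ with
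\[
2^{t_r}\le n\le CF_rTg^T\qquad\text{and}\qquad\log p(n)-hn\ge cF_rg^T .
\]
So $\frac1n\log p(n)-h\ge c/T$. Finally, $n\ge2^{t_r}$ gives $T\le C\log^{(r)}n$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:slow} determine the number of logarithms up to one. The extra logarithm comes from the requirement $K_0\ge\exp(\eps^{-12})$ in the first application of Proposition~\ref{prop:phase}.

\begin{question}
For $r\ge1$, is the error in Theorem~\ref{thm:main} always at most $C(\log^{(r)}n)^{-c}$?
\end{question}

By Theorem~\ref{thm:slow}, the algorithm of Corollary~\ref{cor:comp} can need a number of steps that is a tower of exponentials in $1/\delta$, because its upper bounds converge so slowly. This does not exclude better algorithms.

\begin{question}
Can the entropy of a random substitution be approximated to within $\delta$ in time bounded by a tower of exponentials of fixed height in $1/\delta$ and the size of $\vt$?
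\end{question}

\end{document}
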